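\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zp}{\mathbb{Z}_{>0}}
\newcommand{\Zn}{\mathbb{Z}_{\geq 0}}
\newcommand{\xf}{x_{*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\intv}[2]{\llbracket #1,#2\rrbracket}

\title{An elementary proof of the large population limit\\
of the spectrum of killed birth-and-death processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
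We consider birth-and-death processes with rates $Kb(n/K)$ and $Kd(n/K)$,
killed at $0$, whose drift $b-d$ has a repulsive zero at the origin and an
attractive zero $\xf>0$. Chazottes, Collet and M\'el\'eard showed that, as
$K\to\infty$, the eigenvalues of the generator converge, with multiplicities,
to two superposed arithmetic progressions, one for each zero. We give a short
proof of this theorem by linear algebra. Away from the two zeros we subtract
$\min(b,d)$ from both rates. This preserves the drift, moves each eigenvalue by
$\mathcal O(1/K)$, and splits off two finite matrices. Their eigenvalues are
obtained one after the other from the fact that $A\tr A$ and $AA\tr$ have the
same nonzero spectrum. No limiting operator, special function or estimate on
eigenvectors is needed, and rates of class $C^1$ suffice.
\end{abstract}

\tableofcontents

\section{Introduction, heuristics, and main result}

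\subsection{The context}

Let $K$ be a positive integer, and consider a population whose size jumps from
$n$ to $n+1$ and to $n-1$ at the respective rates
\begin{equation}\label{rates}
\lambda^{(K)}_n=K\,b(n/K),\qquad \mu^{(K)}_n=K\,d(n/K).
\end{equation}
Here $b(0)=d(0)=0$, so extinction is irreversible. For large $K$ the density
$n/K$ follows the differential equation $\dot x=b(x)-d(x)$. We are interested in
the case where this equation has exactly two fixed points, $0$ and $\xf>0$, with
\[
\alpha:=b'(0)-d'(0)>0,\qquad \beta:=d'(\xf)-b'(\xf)>0 .
\]
The process then stays near $K\xf$ for a long time before dying out. The first
eigenvalue of the killed generator governs the extinction time, and the
following ones govern the approach to the quasi-stationary distribution.

Chazottes, Collet and M\'el\'eard found sharp asymptotics for the first
eigenvalue in \cite{CCM1}, and the limit of every eigenvalue in \cite{CCM2}.
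Their proof of the latter result splits each eigenvector in two by a maximum
principle. It then shows by compactness that the pieces converge, in different
spaces, to eigenvectors of a harmonic oscillator and of a branching operator.
The spectrum of the second operator is computed with orthogonal polynomials,
and multiplicities require a separate discussion.

The classical tool for problems of this kind is the IMS localization formula;
see Simon \cite{Simon} and, for difference operators, Klein and Rosenberger
\cite{KR}. Zhou \cite{Zhou} recently used it to find the limit of the spectral
gap in a bistable model. In these works the localized operators are compared
with limiting operators whose spectra are known, and \cite{Zhou} takes the
spectrum at the origin from \cite{CCM2}.

Here we reprove the main theorem of \cite{CCM2} without limiting operators.
There is no rescaling around either fixed point, and one estimate on finite
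matrices handles both.

\subsection{Notations}

We write $\intv{l}{r}$ for an interval of integers, $c_{00}$ for the finitely
supported sequences indexed by $\Zp$, and $\langle\cdot,\cdot\rangle$,
$\|\cdot\|$ for the scalar product and the norm of $\ell^2$. We put
$Z=\{0,\xf\}$ and, for $0<\delta<\xf/2$,
\[
R_\delta=\{x\geq0:\dist(x,Z)\geq\delta\}
=[\delta,\xf-\delta]\cup[\xf+\delta,\infty).
\]

\subsection{Heuristics}

Let $L$ be a birth-and-death generator with rates $\lambda_n,\mu_n$, and let
$\nabla f(n)=f(n+1)-f(n)$. Then
\begin{equation}\label{intertwining}
\nabla Lf=L'\nabla f-(\nabla\mu-\nabla\lambda)\nabla f,
\end{equation}
where $L'$ has rates $\lambda_{n+1},\mu_n$. Suppose that the chain lives on a
finite interval on which $\nabla\mu-\nabla\lambda$ is close to a constant
$\kappa$. By \eqref{intertwining}, the spectrum of $-L$ consists of $0$ and,
approximately, of the spectrum of $-L'$ shifted by $\kappa$. Since $L'$ looks
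like $L$, we expect the eigenvalues $0,\kappa,2\kappa,\dots$ Near $\xf$ we have
$\kappa\approx\beta$. Near $0$ we have $\kappa\approx-\alpha$, and exchanging
births with deaths corrects the sign at the price of a shift by $\alpha$.

To reduce the problem to finite intervals, notice that
$\nabla\mu-\nabla\lambda$ involves only the drift. We may thus subtract the same
function from $b$ and $d$, until one of them vanishes. Doing so away from $Z$
traps the chain near $\xf$, and traps the exchanged chain near $0$.

Several ingredients are borrowed. Identity \eqref{intertwining} is studied by
Chafa\"{\i} and Joulin \cite{CJ}, and its spectral use is the commutation method
\cite{Deift}. Bonnefont and Joulin \cite{BJ} iterate such identities to bound
the higher eigenvalues of one-dimensional diffusions from both sides, and
Proposition \ref{ladder} is a matrix version of their argument. The exchange of
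rates is a variant of the duality of Karlin and McGregor \cite{KM}. Proposition
\ref{locality} rests on the IMS formula. Our contribution is the modification
of the rates which makes these tools sufficient.

\subsection{Main result}

The generator of the process killed at $0$ acts on $f\in c_{00}$ by
\[
(L_Kf)(n)=\lambda^{(K)}_n\big(f(n+1)-f(n)\big)+\mu^{(K)}_n\big(f(n-1)-f(n)\big),
\qquad n\geq1,
\]
with the convention $f(0)=0$. It is symmetric in $\ell^2(\pi^{(K)})$, where
\[
\pi^{(K)}_n=\frac{\lambda^{(K)}_1\cdots\lambda^{(K)}_{n-1}}
{\mu^{(K)}_1\cdots\mu^{(K)}_n}.
\]
Its closure is self-adjoint with compact resolvent (see \cite{CCM1}, or Appendix
\ref{app}). We denote its eigenvalues by $-\rho^{(K)}_j$, where
$\rho^{(K)}_0\leq\rho^{(K)}_1\leq\cdots$.

Let $\eta_0\leq\eta_1\leq\cdots$ be the terms of the two progressions
\[
0,\ \beta,\ 2\beta,\ \dots\qquad\text{and}\qquad
\alpha,\ 2\alpha,\ 3\alpha,\ \dots
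\]
arranged in a single list, a number which belongs to both being written twice.
This is the sequence $(\eta_j)$ defined recursively in \cite{CCM2}. The
following statement is Theorem 1.2 of that paper, under the weaker assumptions
of Section \ref{assumptions}.

\begin{theorem}[Convergence of the spectrum]\label{main}
For every $j\in\Zn$,
\[
\lim_{K\to\infty}\rho^{(K)}_j=\eta_j .
\]
\end{theorem}

\begin{corollary}
We have $\rho^{(K)}_1-\rho^{(K)}_0\to\min\{\alpha,\beta\}$ as $K\to\infty$.
\end{corollary}

Let $p>q>0$. The logistic model $b(x)=px$, $d(x)=x(q+x)$ has $\alpha=\beta=p-q$,
so all the nonzero limits are double. Two further examples are discussed in
\cite{CCM2}. The first is $b(x)=px$, $d(x)=x(q+x^\gamma)$ with $0<\gamma<1$. The
second is the logistic model with both rates divided by $1+x$. Strictly
speaking they fall outside the assumptions listed there, because $d(x)/x$ is
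not differentiable at $0$ in the first and $b(x)/x$ decreases in the second.
Both satisfy ours.

The proof in \cite{CCM2} also describes the limits of the eigenvectors, which
we do not consider.

\subsection{Organization of the paper}

The assumptions are given in Section \ref{assumptions}. In Section \ref{proof}
we state two propositions and deduce Theorem \ref{main} from them. The first
one, proved in Section \ref{sec-locality}, allows us to modify the rates away
from the fixed points. The second one, proved in Section \ref{sec-ladder},
estimates the eigenvalues of a finite chain. Appendix \ref{app} checks
self-adjointness.

\section{Standing assumptions}\label{assumptions}

Throughout the paper, $b,d:\R_+\to\R_+$ satisfy the following conditions.
\begin{itemize}
\item[(A1)] They are of class $C^1$, vanish at $0$, and are positive elsewhere.
\item[(A2)] We have $b>d$ on $(0,\xf)$ and $b<d$ on $(\xf,\infty)$, and
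$\alpha,\beta>0$.
\item[(A3)] As $x\to\infty$, $d(x)\to\infty$ and $b(x)/d(x)\to0$. Moreover
$d'/d$ is nonnegative and bounded for large $x$.
\end{itemize}
These conditions follow from those of \cite[Section 2]{CCM2}. There $b(x)/x$ and
$d(x)/x$ are positive, increasing and twice differentiable, which gives (A1),
$d'\geq0$ and $d\to\infty$. It is also assumed there that $b/d\to0$ and that
$d'/d-1/x$ is bounded above, which completes (A3). Finally $b'(0)>d'(0)$, and
$\xf$ is the only positive zero of $b-d$ and is simple, which gives (A2).

By continuity, (A2) and (A3), for each $\delta\in(0,\xf/2)$ there are
$s\in(0,1)$ and $\sigma>0$ such that
\begin{equation}\label{away}
\min(b,d)\leq s^2\max(b,d)\quad\text{and}\quad |b-d|\geq\sigma
\qquad\text{on }R_\delta .
\end{equation}
Outside the appendix, (A3) is used only through \eqref{away}.

\section{Proof of Theorem \ref{main}}\label{proof}

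\subsection{Some useful matrices}

Given nonnegative sequences $\lambda,\mu$ on an interval of integers $I$, let
$J_I(\lambda,\mu)$ be the symmetric tridiagonal matrix indexed by $I$ with
entries
\[
J(n,n)=\lambda_n+\mu_n,\qquad J(n,n+1)=-\sqrt{\lambda_n\mu_{n+1}} .
\]
For a real symmetric matrix $M$, finite or infinite, we set
\[
E_j(M)=\inf_{\dim F=j+1}\ \max_{u\in F,\ \|u\|=1}\langle u,Mu\rangle ,
\]
where $F$ ranges over spaces of finitely supported real vectors. For a finite
matrix, $E_0\leq E_1\leq\cdots$ are the eigenvalues. Two properties are
immediate from the definition.
\begin{itemize}
\item[(E1)] If $M'$ is a principal submatrix of $M$, then $E_j(M)\leq E_j(M')$.
\item[(E2)] If $M-M'$ is diagonal with entries in $[\kappa-\eps,\kappa+\eps]$,
then $|E_j(M)-E_j(M')-\kappa|\leq\eps$.
\end{itemize}

Multiplication by $\sqrt{\pi^{(K)}}$ maps $\ell^2(\pi^{(K)})$ unitarily onto
$\ell^2$, preserves $c_{00}$, and turns $-L_K$ into
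$J_K:=J_{\Zp}(\lambda^{(K)},\mu^{(K)})$. Since $c_{00}$ is a core, the min-max
principle gives
\[
\rho^{(K)}_j=E_j(J_K).
\]
For a function $g$ with $0\leq g\leq\min(b,d)$, we denote by $J^g_K$ the matrix
obtained from $J_K$ on replacing $(b,d)$ by $(b-g,d-g)$ in \eqref{rates}.

\subsection{Steps of the proof of Theorem \ref{main}}

We rely on two propositions, whose proofs are given in Sections
\ref{sec-locality} and \ref{sec-ladder}.

\begin{proposition}\label{locality}
Suppose that $0\leq g\leq\min(b,d)$ and that $g$ vanishes in a neighborhood of
$Z$. There are $c,C>0$ such that, for each $j$ and all large $K$,
\[
\big|\min\{E_j(J_K),cK\}-\min\{E_j(J^g_K),cK\}\big|\leq C/K .
\]
\end{proposition}

\begin{proposition}\label{ladder}
Let $\lambda,\mu$ be nonnegative sequences on $I=\intv{l}{r}$ with
$\mu_l=\lambda_r=0$. Let $0\leq j\leq r-l$, $\kappa\in\R$ and $\eps\geq0$.
Suppose that
\begin{equation}\label{curvature}
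\big|(\mu_{n+1}-\mu_n)-(\lambda_{m+1}-\lambda_m)-\kappa\big|\leq\eps
\end{equation}
whenever $l\leq n\leq m<r$ and $m-n<j$. Then
$\big|E_j(J_I(\lambda,\mu))-j\kappa\big|\leq j\eps$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $j\in\Zn$ and $\eps>0$. Choose $h\in(0,\xf/4)$ so small that
\begin{equation}\label{windows}
\begin{aligned}
|b'-d'-\alpha|&\leq\eps/2\quad\text{on }W_0=[0,2h],\\
|d'-b'-\beta|&\leq\eps/2\quad\text{on }W_*=[\xf-2h,\xf+2h].
\end{aligned}
\end{equation}
Take a $C^1$ function $\chi:\R_+\to[0,1]$ which is $0$ near $Z$ and $1$ on
$R_h$, and put
\[
g=\chi\min(b,d),\qquad B=b-g,\qquad D=d-g .
\]
Since $\min(b,d)$ is $C^1$ outside $Z$, the functions $B$ and $D$ are $C^1$.
They are nonnegative, $B-D=b-d$, and
\begin{equation}\label{oneway}
D=0\ \text{ on }[h,\xf-h],\qquad B=0\ \text{ on }[\xf+h,\infty).
\end{equation}
In the rest of this proof $K>1/h$ is large, $\lambda_n=KB(n/K)$ and
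$\mu_n=KD(n/K)$. Let $I_0$ and $I_*$ be the disjoint intervals formed by the
integers $n\geq1$ with $n/K\in W_0$ and $n/K\in W_*$ respectively.

By the mean value theorem and the uniform continuity of $B'$ and $D'$ on
bounded sets, we have, for large $K$,
\begin{equation}\label{mvt}
\big|(\lambda_{m+1}-\lambda_m)-(\mu_{m'+1}-\mu_{m'})-(b'-d')(n/K)\big|\leq\eps/2
\end{equation}
for all $n\in I_0\cup I_*$ and all $m,m'\geq0$ within distance $j+1$ of $n$.

\smallskip\noindent\emph{Step 1: the matrix splits.}
If $n/K$ and $(n+1)/K$ both lie in $R_h$, they lie in the same component of
$R_h$, and $\lambda_n\mu_{n+1}=0$ by \eqref{oneway}. Otherwise $n$ and $n+1$ are
both in $I_0$ or both in $I_*$. Hence
\begin{equation}\label{split}
J^g_K=J_{I_0}(\lambda,\mu)\oplus J_{I_*}(\lambda,\mu)\oplus\Lambda ,
\end{equation}
where $\Lambda$ is diagonal. The entries of $\Lambda$ are
$\lambda_n+\mu_n\geq K|b-d|(n/K)\geq\sigma K$, by \eqref{away} with $\delta=h$.

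\smallskip\noindent\emph{Step 2: the block at $\xf$.}
By \eqref{oneway}, $\mu$ vanishes at the left end of $I_*$ and $\lambda$
vanishes at its right end. By \eqref{windows} and \eqref{mvt}, condition
\eqref{curvature} holds with $\kappa=\beta$. Proposition \ref{ladder} gives
\begin{equation}\label{blockstar}
\big|E_i(J_{I_*}(\lambda,\mu))-i\beta\big|\leq i\eps,\qquad 0\leq i\leq j .
\end{equation}

\smallskip\noindent\emph{Step 3: the block at $0$.}
Write $I_0=\intv{1}{r}$ and exchange the rates by setting
\[
\hat\lambda_n=\mu_{n+1},\qquad \hat\mu_n=\lambda_{n-1},\qquad n\in I_0 .
\]
We have $\hat\mu_1=\lambda_0=0$. We also have $\hat\lambda_r=\mu_{r+1}=0$,
because $(r+1)/K\in[2h,3h]\subset[h,\xf-h]$. By \eqref{windows} and \eqref{mvt},
the pair $(\hat\lambda,\hat\mu)$ satisfies \eqref{curvature} with
$\kappa=\alpha$. Moreover $\hat\lambda_n\hat\mu_{n+1}=\lambda_n\mu_{n+1}$, so
\[
J_{I_0}(\lambda,\mu)-J_{I_0}(\hat\lambda,\hat\mu)
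=\diag\big((\lambda_n-\lambda_{n-1})-(\mu_{n+1}-\mu_n)\big),
\]
and these diagonal entries are within $\eps$ of $\alpha$. Proposition
\ref{ladder} and (E2) give
\begin{equation}\label{blockzero}
\big|E_i(J_{I_0}(\lambda,\mu))-(i+1)\alpha\big|\leq(i+1)\eps,
\qquad 0\leq i\leq j .
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
For large $K$, the $2j+2$ eigenvalues in \eqref{blockstar} and \eqref{blockzero}
are below $\sigma K$. By \eqref{split}, $E_j(J^g_K)$ is then the $(j+1)$-th
smallest of them. Likewise, $\eta_j$ is the $(j+1)$-th smallest of the $2j+2$
numbers $i\beta$ and $(i+1)\alpha$, $0\leq i\leq j$. If each term of a finite
list moves by at most $(j+1)\eps$, so does its $(j+1)$-th smallest term.
Therefore
\[
|E_j(J^g_K)-\eta_j|\leq(j+1)\eps .
\]
In particular $E_j(J^g_K)+C/K<cK$ for large $K$, and Proposition \ref{locality}
yields
\[
\big|\rho^{(K)}_j-\eta_j\big|\leq(j+1)\eps+C/K .
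\]
We let $K\to\infty$, and then $\eps\to0$.
\end{proof}

\section{Proof of Proposition \ref{locality}}\label{sec-locality}

Choose $\delta\in(0,\xf/4)$ such that $g(x)=0$ when $\dist(x,Z)\leq2\delta$, and
let $K>1/\delta$. Let $J$ be either $J_K$ or $J^g_K$. Denote its rates by
$\lambda,\mu$, and put $a_n=\sqrt{\lambda_n\mu_{n+1}}$.

\smallskip\noindent\emph{Step 1: a lower bound away from the fixed points.}
For $t>0$ we have
$2a_nw_nw_{n+1}\leq t\lambda_nw_n^2+t^{-1}\mu_{n+1}w_{n+1}^2$. Hence, for real
$w\in c_{00}$,
\begin{equation}\label{amgm}
\langle w,Jw\rangle\geq\sum_{n\geq1}
\big((1-t)\lambda_n+(1-t^{-1})\mu_n\big)w_n^2 .
\end{equation}
The inequalities \eqref{away} remain true when $g$ is subtracted from both $b$
and $d$. For $n/K\in[\delta,\xf-\delta]$ we thus have $\mu_n\leq s^2\lambda_n$
and $\lambda_n\geq\sigma K$. With $t=s$, the coefficient of $w_n^2$ in
\eqref{amgm} is then at least $(1-s)^2\lambda_n\geq cK$, where
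$c=(1-s)^2\sigma$. For $n/K\geq\xf+\delta$ the roles of $\lambda$ and $\mu$ are
reversed, and $t=1/s$ gives the same bound. No entry of $J$ links these two
ranges of indices, so we may treat the two parts of $w$ separately. We obtain
\begin{equation}\label{coercive}
\langle w,Jw\rangle\geq cK\|w\|^2
\qquad\text{if $w_n=0$ whenever $n/K\notin R_\delta$.}
\end{equation}

\smallskip\noindent\emph{Step 2: the IMS formula.}
Let $\theta:\R_+\to[0,\pi/2]$ be a Lipschitz function equal to $0$ outside
$R_\delta$ and to $\pi/2$ on $R_{2\delta}$, and write $\theta_n=\theta(n/K)$.
For a real unit vector $u\in c_{00}$, put
\[
v_n=u_n\cos\theta_n,\qquad w_n=u_n\sin\theta_n .
\]
Then $\|v\|^2+\|w\|^2=1$. The diagonal terms cancel in the following
difference, which leaves
\[
\langle v,Jv\rangle+\langle w,Jw\rangle-\langle u,Ju\rangle
=2\sum_{n\geq1}a_n\big(1-\cos(\theta_{n+1}-\theta_n)\big)u_nu_{n+1}.
\]
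Only indices $n\leq K(\xf+2\delta)$ contribute. For these, $a_n=\mathcal O(K)$
and $1-\cos(\theta_{n+1}-\theta_n)=\mathcal O(K^{-2})$, uniformly in $n$. Since
$\sum_n|u_nu_{n+1}|\leq1$, there is a constant $C$, independent of $K$ and $u$,
such that
\begin{equation}\label{ims}
\langle u,Ju\rangle\geq\langle v,Jv\rangle+\langle w,Jw\rangle-C/K .
\end{equation}

\smallskip\noindent\emph{Step 3: min-max.}
Let $U=\{n\geq1:\dist(n/K,Z)\leq2\delta\}$. This set is finite, and has more
than $j$ elements for large $K$. The matrices $J_K$ and $J^g_K$ have the same
principal submatrix $M$ on $U$. Put $e=\min\{E_j(M),cK\}$.

The vector $v$ is supported in $U$ and depends linearly on $u$. So every space
$F$ of dimension $j+1$ contains a unit vector $u$ for which $v$ is orthogonal to
the first $j$ eigenvectors of $M$. For this vector, \eqref{coercive} and
\eqref{ims} give
\[
\langle u,Ju\rangle\geq E_j(M)\|v\|^2+cK\|w\|^2-C/K\geq e-C/K .
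\]
Thus $E_j(J)\geq e-C/K$, while $E_j(J)\leq E_j(M)$ by (E1). It follows that
$\min\{E_j(J),cK\}$ lies in $[e-C/K,\,e]$ for both choices of $J$. \qed

\section{Proof of Proposition \ref{ladder}}\label{sec-ladder}

Let $I'=\intv{l}{r-1}$, and define $A:\R^I\to\R^{I'}$ by
\[
(Au)_n=\sqrt{\mu_{n+1}}\,u_{n+1}-\sqrt{\lambda_n}\,u_n .
\]
Because $\mu_l=\lambda_r=0$, we have $J_I(\lambda,\mu)=A\tr A$. The matrix $A$
has one more column than rows, so $E_0(A\tr A)=0$. This settles the case $j=0$,
and we proceed by induction on $j$.

Let $j\geq1$. The positive semidefinite matrices $A\tr A$ and $AA\tr$ have the
same nonzero eigenvalues, with the same multiplicities, and their sizes differ
by one. Hence
\[
E_j(J_I(\lambda,\mu))=E_{j-1}(AA\tr).
\]
The matrix $AA\tr$ is tridiagonal, with entries $\lambda_n+\mu_{n+1}$ at $(n,n)$
and $-\sqrt{\lambda_{n+1}\mu_{n+1}}$ at $(n,n+1)$. Setting
$\lambda'_n=\lambda_{n+1}$, we can write this as
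\[
AA\tr=J_{I'}(\lambda',\mu)
+\diag\big((\mu_{n+1}-\mu_n)-(\lambda_{n+1}-\lambda_n)\big).
\]
By \eqref{curvature} with $m=n$ and by (E2),
\[
\big|E_j(J_I(\lambda,\mu))-E_{j-1}(J_{I'}(\lambda',\mu))-\kappa\big|\leq\eps .
\]
Now $\mu_l=\lambda'_{r-1}=0$, and $(\lambda',\mu)$ satisfies \eqref{curvature}
on $I'$ with $j-1$ in place of $j$. By the induction hypothesis,
$E_{j-1}(J_{I'}(\lambda',\mu))$ is within $(j-1)\eps$ of $(j-1)\kappa$, and the
result follows. \qed

\appendix

\section{Self-adjointness of the generator}\label{app}

This property is part of the setting of \cite{CCM1,CCM2}. We check it here
because our assumptions are weaker.

\begin{proposition}
For each $K$, the matrix $J_K$ defines a nonnegative, essentially self-adjoint
operator on $c_{00}\subset\ell^2$, whose closure has compact resolvent.
\end{proposition}

\begin{proof}
Nonnegativity is \eqref{amgm} with $t=1$. We drop the superscript $(K)$ and
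write $J_K=\Delta-T$, where $\Delta=\diag(\lambda_n+\mu_n)$. Since
$\mu_n\to\infty$, the operator $\Delta$ is self-adjoint on its maximal domain,
has compact resolvent, and admits $c_{00}$ as a core.

Let $a_n=\sqrt{\lambda_n\mu_{n+1}}$. By (A3), the ratio $\mu_{n+1}/\mu_n$ is
bounded and is at least $1$ for large $n$. So, as $n\to\infty$,
\[
\frac{a_n^2}{\mu_n^2}=\frac{\lambda_n}{\mu_n}\,\frac{\mu_{n+1}}{\mu_n}\to0,
\qquad
\frac{a_{n-1}^2}{\mu_n^2}\leq\frac{\lambda_{n-1}}{\mu_{n-1}}\to0 .
\]
Hence $\max(a_{n-1},a_n)\leq\frac14(\lambda_n+\mu_n)+C_K$ for some constant
$C_K$, and
\[
\|Tu\|\leq\tfrac12\|\Delta u\|+2C_K\|u\|
\]
on the domain of $\Delta$. The Kato--Rellich theorem \cite[Theorem X.12]{RS}
states that a symmetric perturbation with relative bound less than $1$ preserves
self-adjointness, the domain, and the cores. Thus $\Delta-T$ is self-adjoint
with core $c_{00}$. Its graph norm is equivalent to that of $\Delta$, so its
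resolvent is compact.
\end{proof}

\end{document}
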